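\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\title[Nearly Gorenstein monomial curves in six-space]{How far from Gorenstein is a nearly Gorenstein monomial curve in six-space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

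\begin{document}

\begin{abstract}
We prove that the Cohen--Macaulay type and the number of defining equations of a monomial curve in $\mathbb{A}^6$ are bounded in terms of the colength of the trace of its canonical module. In embedding dimension at most six, this answers Bresinsky's 1975 problem on the equations of Gorenstein monomial curves, as well as the questions of Moscariello and Stamate on the type of almost Gorenstein and nearly Gorenstein monomial curves. As an application, we bound both invariants for arithmetically Cohen--Macaulay monomial curves in $\mathbb{P}^5$ with Gorenstein singularities.
\end{abstract}

\maketitle

\section{Introduction}

In this introduction, $S$ is a numerical semigroup with $e$ minimal generators and $R=\kk[S]$ is its semigroup ring over a field $\kk$. We write $r(R)$ for the Cohen--Macaulay type of $R$, and $\beta_1(R)$ for the minimal number of generators of its defining ideal.

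\begin{definition}[\cite{HHS}]
The \emph{residue} $\res(R)$ is the length of $R/\tr(\omega_R)$, where $\tr(\omega_R)$ is the trace ideal of the canonical module. The ring $R$ is \emph{nearly Gorenstein} if $\res(R)\le 1$.
\end{definition}

Miyashita \cite{Miy} proved that, under a mild condition on the grading, a nearly Gorenstein and pseudo-Gorenstein graded domain of dimension at least two is Gorenstein. He also observed that this fails in dimension one, because every numerical semigroup ring is pseudo-Gorenstein. What remains in dimension one is a quantitative question. \emph{Does a small residue force the type and the number of equations to be small?}

Without a hypothesis on the residue, both invariants are unbounded already for $e=4$ (\cite{Br75b,FGH}). The question contains two well-known problems.
\begin{itemize}
\item \emph{Bresinsky's problem} \cite{Br75} asks whether $\beta_1(R)$ is bounded in terms of $e$ when $R$ is Gorenstein. The survey \cite{MSa} calls it arguably the oldest open problem on numerical semigroups. Bresinsky solved it for $e=4$, and for $e=5$ when the sum of two generators equals the sum of two others \cite{Br79}. The result for $e=4$ was extended to almost Gorenstein rings in \cite{Eto,HW}, and to nearly Gorenstein rings in \cite{Zh}.
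\item Moscariello \cite{Mo16} and Stamate \cite{St} asked whether $r(R)$ is bounded in terms of $e$ when $R$ is almost Gorenstein, or more generally nearly Gorenstein. The answer is affirmative for $e=4$ (\cite{Mo16,MSt21}) and for $e=5$ (\cite{Mo23,MSt25}). Stamate asked the same for the other Betti numbers.
\end{itemize}

Our main result settles both problems for $e\le 6$, and it does so for every value of the residue.

\begin{theorem}[Theorems \ref{thm:type} and \ref{thm:rel}]\label{main}
For every $c\ge0$ there is a constant $N(c)$ with the following property. If $e\le 6$ and $\res(R)\le c$, then
\[
r(R)\le N(c)\qquad\text{and}\qquad \beta_1(R)\le N(c).
\]
\end{theorem}

The proof is by contradiction and gives no explicit value of $N(c)$. It does not cover $e\ge7$ or the intermediate Betti numbers.

The known bounds on the type come from counting zeros in Moscariello's row factorization matrices. With six generators this count leaves one configuration open: the generators split into three pairs, and the pseudo-Frobenius numbers run along an arithmetic progression that can be realized inside each pair. We call such a configuration a \emph{saddle}, and we show that a large number of equations also produces one. We then exclude saddles by a global argument. It uses a corrected Koszul Euler characteristic whose total over all degrees is zero, and to which a saddle makes an arbitrarily large negative contribution.

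The theorem has the following consequence for standard graded rings of dimension two, where no bound on the residue is needed.

\begin{theorem}[Theorem \ref{thm:proj}]
There is an absolute bound on the type and on the number of equations of an arithmetically Cohen--Macaulay monomial curve in $\mathbb{P}^n$, $n\le5$, whose singularities are Gorenstein.
\end{theorem}

\subsection*{Outline}
Section \ref{sec:prelim} introduces a language for sequences of semigroups. Section \ref{sec:saddle} defines saddles and proves that they do not exist. Section \ref{sec:bounds} constructs a saddle from any counterexample to Theorem \ref{main}. Section \ref{sec:app} contains the applications.

\begin{setup}
From now on, $S$ is generated by six positive integers $n_1,\dots,n_6$. We allow redundant generators, which can only increase the number of equations. We fix $c\ge 1$ with $\res(\kk[S])\le c$. A \emph{gap} is any element of $\ZZ\setminus S$, and $F(S)$ is the largest gap.

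The indices $1,\dots,6$ are called \emph{variables}, and a \emph{pair} is a set of two variables. The unit vectors of $\ZZ^6$ are $e_1,\dots,e_6$, and vectors are compared coordinatewise. For $v\in\ZZ^6$ we put $\deg v=\sum v_jn_j$, write $v=v^+-v^-$ with $v^\pm\in\NN^6$ of disjoint supports, and put $|v|=v^++v^-$. The restriction of $v$ to a set of variables $P$ is its \emph{$P$-part} $v^P$. A \emph{factorization} of an integer $y$ is a vector in $\NN^6$ of degree $y$.
\end{setup}

\section{Preliminaries}\label{sec:prelim}

\subsection{The canonical trace}
The residue enters only through the next lemma. For $c=1$ it is the existence of an NG-vector \cite{MSt21}.

\begin{lemma}\label{lem:dual}
There are gaps $F_1,\dots,F_6$ such that $F_j+cn_j-g\in S$ for every $j$ and every gap $g$.
\end{lemma}

\begin{proof}
Let $K=\{F(S)-g: g\text{ a gap}\}$. By \cite[Lemma 1.1]{HHS}, the canonical trace corresponds to $K+(S-K)$, and by hypothesis this set contains $cn_j$. Write $cn_j=(F(S)-F_j)+z$ with $F_j$ a gap and $z+K\subseteq S$. Then $F_j+cn_j-g=z+(F(S)-g)\in S$.
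\end{proof}

We fix such $F_j$. The conclusion stays true if $c$ is enlarged.

\subsection{Slides and closures}
Until the end of Section \ref{sec:bounds}, $S=S_\nu$ runs through a sequence of semigroups, with $c$ fixed. Integers, vectors and finite sets may depend on $\nu$, and a \emph{constant} is a quantity that does not. We fix a non-principal ultrafilter on the indices $\nu$, and say that a relation holds if it holds on a member of the ultrafilter. Thus a bounded integer is constant, and so is any choice among finitely many alternatives.

For non-negative numbers or vectors, $x\lesssim y$ means that $x\le Cy$ for some constant $C$, and $x\ll y$ means that $Cx\le y$ for every constant $C$. Two numbers always satisfy $x\ll y$ or $y\lesssim x$. We say that $u$ \emph{dominates} $v$ if $|v|\ll u$. Two vectors $v,v'$ are \emph{comparable} if $|v|\lesssim|v'|$ or $|v'|\lesssim|v|$.

\begin{lemma}\label{lem:avg}
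Let $m$ be a constant, let $h_1,\dots,h_m\in\ZZ$, and let $\varepsilon_1,\dots,\varepsilon_m\in\{\pm1\}$. Suppose that the number of integers $y$ with $h_i+\varepsilon_iy\in S$ for all $i$ tends to infinity. Then there are integers $y_0$ and $d\neq0$ such that each $h_i+\varepsilon_iy_0$ has a factorization dominating a vector of degree $d$.
\end{lemma}

\begin{proof}
Choose factorizations $v_i(y)$, and let $L\to\infty$ slowly. By the pigeonhole principle there are $y\ne y'$ with $v_i(y)\equiv v_i(y')\pmod{2L}$ for all $i$. The factorization $(v_i(y)+v_i(y'))/2$ dominates $\varepsilon_i(v_i(y)-v_i(y'))/2L$, which has degree $(y-y')/2L$.
\end{proof}

\begin{definition}
Fix an integer $d\neq0$. Let $\Gamma$ be the group of vectors $\gamma\in\ZZ^6$ with $\deg\gamma=kd$ for a constant integer $k$, called the \emph{time} of $\gamma$. A \emph{slide} is an element of $\Gamma$ of non-zero time. The \emph{closure} of slides $\gamma_1,\dots,\gamma_m$ is
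\[
\cl{\gamma_1,\dots,\gamma_m}=\Big\{h\in\NN^6:\ h\le C\sum_i|\gamma_i|+\gamma\ \text{ for some constant $C$ and some }\gamma\in\Gamma\Big\}.
\]
Let $G$ be a closure. It \emph{reaches} $j$ if $e_j\in G$, and it \emph{misses} a set of variables if it reaches none of them. We write $\gamma\in G$ for $|\gamma|\in G$. We say that $\gamma$ \emph{lies in $G$ off $P$} if $\gamma-\gamma^P\in G$.
\end{definition}

Closures do not change when $d$ is multiplied by a non-zero constant. They are stable under addition and under passing to smaller vectors. If a slide $\gamma$ belongs to $G$, then $\cl\gamma\subseteq G$. We use the following facts throughout, often without mention.

\begin{lemma}\label{lem:cl}
Let $G=\cl{\gamma_1,\dots,\gamma_m}$, let $\gamma,\gamma'\in\Gamma$, and let $P$ be a pair.
\begin{enumerate}
\item If $\gamma^-\in G$ or $\gamma^+\in G$, then $\gamma\in G$. This applies whenever $\gamma$ lies in $G$ off a single variable.
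\item If $u\in\NN^6$ dominates all $\gamma_i$ and $h\in G$, then $\deg u$ has a factorization $u'\ge u/2$ that dominates $h$.
\item If $G$ misses one variable of $P$, and $\gamma,\gamma'$ lie in $G$ off $P$, then $\gamma^P$ and $\gamma'^P$ are comparable.
\item If $G$ misses $P$ and $\gamma$ lies in $G$ off $P$, then $\gamma^P$ is zero or has one positive and one negative entry.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\gamma^+=\gamma^-+\gamma$, and it implies (4). If (3) failed, some $\pm\gamma\pm\gamma'$ would be positive on both variables of $P$, contradicting (1).

For (2), put $g=\sum|\gamma_i|$ and write $h\le Cg+\lambda$ with $\lambda\in\Gamma$. After multiplying by a constant and subtracting a constant multiple of $\gamma_1$ from $\lambda$, we may assume that $\deg\lambda=0$. Take $u'=u+M\lambda$, where $M\to\infty$ and $2MCg\le u$.
\end{proof}

The \emph{$G$-support} of $\gamma$ is the set of $j$ with $|\gamma_j|e_j\notin G$.

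\begin{lemma}\label{lem:three}
Let $G$ be a closure, let $W$ be a set of three variables, and let $z\notin W$. Suppose that for each $j\in W$ we have a slide $\gamma_j\notin G$, with $G$-support in $W\cup\{z\}$, such that $\cl{G,\gamma_j}$ misses $j$. Then some $\gamma_j$ has $G$-support $\{m,z\}$ with $m\in W$, and $\cl{G,\gamma_j}$ misses $W\setminus\{m\}$.
\end{lemma}

\begin{proof}
Each $\gamma_j$ takes both signs on its $G$-support, which has at most three elements. So it has a \emph{head}: a variable of the $G$-support at which its sign differs from all the others. It suffices to show that some $\cl{G,\gamma_j}$ misses two variables of $W$.

Suppose not. Then $\gamma_j\notin\cl{G,\gamma_i}$ for $i\ne j$, so $|\gamma_i|\ll|\gamma_j|$ at the head of $\gamma_j$. In particular, the three heads are distinct. Change signs so that each slide is positive at its head. Name the slides $\gamma,\gamma',\gamma''$, with $|\gamma|$ largest at the remaining variable of $W\cup\{z\}$. Then $(\gamma'+\gamma'')^-\in\cl{G,\gamma}$, so $\gamma'+\gamma''\in\cl{G,\gamma}$. Looking at the head of $\gamma'$ gives $\gamma'\in\cl{G,\gamma}$, a contradiction.
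\end{proof}

\begin{remark}\label{rem:min}
In our applications every variable is missed by some closure, so every non-zero element of $\Gamma$ takes both signs. Let $\delta_P$ be a slide whose support is a pair $P$. We call $\gamma$ \emph{small on $P$} if $|\gamma^P|\ll|\delta_P|$. If a slide $\gamma$ is not small on $P$, then $\delta_P\in\cl\gamma$.

We call $\delta_P$ \emph{minimal} if no slide supported on $P$ is small on $P$. Minimal slides exist. Indeed, let $\lambda$ generate the group of vectors of degree zero supported on $P$. Since all elements of $\delta_P+\ZZ\lambda$ take both signs, we may assume that $|\delta_P|\le|\lambda|$. If there were slides on $P$ with $|\delta''|\ll|\delta'|\ll|\delta_P|$, a combination of $\delta'$ and $\delta''$ with constant coefficients would be a non-zero vector of degree zero smaller than $\lambda$.
\end{remark}

\subsection{Monomial ideals in three variables}
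For a finite set $A\subset\ZZ$, put $A(t)=\sum_{a\in A}t^a$.

\begin{lemma}\label{lem:planar}
Let $Y_1,Y_2,Y_3$ be positive integers, and order $\ZZ$ by $a\preceq a'$ if $a'-a\in\sum\NN Y_i$. Let $A$ be a finite set that contains every element lying between two of its elements in this order. Let $N$ be the total number of its minimal and maximal elements. Then $A(t)\prod_i(1-t^{Y_i})$ has at most $C_0N$ non-zero coefficients, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For a monomial ideal in three variables, the sum of the Betti numbers and the number of irreducible components are bounded linearly by the number of generators. By Alexander duality, the number of generators is in turn bounded linearly by the number of irreducible components. See \cite[Chapters 3 and 5]{MiS}.

First let $\widetilde A\subset\NN^3$ be finite and order-convex. Let $I$ be the ideal generated by $\widetilde A$, and let $J$ be the ideal of monomials dividing no element of $\widetilde A$. The irreducible components of $J$ correspond to the maximal elements of $\widetilde A$. Hence the Betti numbers of $I$ and of $I\cap J$ are bounded linearly by the number of minimal and maximal elements of $\widetilde A$. Since $\widetilde A$ is a basis of $I/(I\cap J)$, this proves the $\ZZ^3$-graded analogue of the lemma.

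Now treat each coset $a_0+\sum\ZZ Y_i$ separately. Apply the analogue to a translate of
\[
\Big\{v\in\ZZ^3:\ a_0+\sum v_iY_i\in A,\ \ 0\le v_1,v_2<M\Big\}.
\]
Each integer of the coset has $\theta M^2+O(M)$ preimages with $0\le v_1,v_2<M$, for one and the same $\theta>0$. Only $O(M)$ relevant points are affected by the truncation. Divide by $\theta M^2$ and let $M\to\infty$.
\end{proof}

\section{The non-existence of saddles}\label{sec:saddle}

\begin{definition}
A \emph{frame} is a partition of the variables into pairs $P_i=\{i^+,i^-\}$, $i=1,2,3$, together with vectors
\[
\delta_i=p_ie_{i^+}-q_ie_{i^-}\qquad(p_i,q_i>0)
\]
of the same degree $d>0$, such that $\deg\delta_i^+\ll F(S)$. We put $X_i=\deg\delta_i^-$, so that $X_i$ and $X_i+d$ belong to $S$. We put $\Delta=|\delta_1|+|\delta_2|+|\delta_3|$, and call $v$ \emph{short} if $|v|\lesssim\Delta$.

A frame is a \emph{saddle} if the following conditions hold.
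\begin{itemize}
\item[(S1)] The closure of any two of the $\delta_i$ misses the third pair.
\item[(S2)] There are an integer $b$ and vectors $u_1,u_2,w_2,w_3\in\ZZ^6$, with entries bounded below by a constant, such that $\deg u_i=b$, each $b+\deg w_i$ is a gap, and the $P_i$-parts of $u_i$ and $w_i$ dominate $\delta_i$.
\end{itemize}
\end{definition}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:saddle}
There is no saddle.
\end{theorem}

Throughout the section we fix a frame.

\subsection{Short slides}

\begin{lemma}\label{lem:convex}
Let $\gamma\in\Gamma$ be short, of time $k$. For every variable $j$ and every integer $l$ between $0$ and $k$, there is $\gamma'\in\Gamma$ of time $l$ with $\gamma'\ge-\gamma^--ce_j$.
\end{lemma}

\begin{proof}
We must show that $y=\deg\gamma^-+cn_j+ld$ belongs to $S$. If not, then $F_j+cn_j-y$ has a factorization $w$. Since $F_j+cn_j\ge F(S)$, this factorization is not short. So for some $i$ and one of the two signs, $w\pm C\delta_i\ge0$ for every constant $C>0$. In particular, one of $w+l\delta_i$ and $w+(l-k)\delta_i$ is non-negative. Their degrees are $F_j-\deg\gamma^-$ and $F_j-\deg\gamma^+$. In either case $F_j\in S$, a contradiction.
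\end{proof}

We apply this lemma together with two observations. Suppose that a closure $G$ misses $P_i$.
\begin{itemize}
\item[(O1)] On the elements of $\Gamma$ that lie in $G$ off $P_i$, the coordinate $\gamma_{i^-}$ is a strictly decreasing additive function of $\gamma_{i^+}$. This is Lemma \ref{lem:cl}(4) applied to differences.
\item[(O2)] If $\gamma\in\Gamma$, and $\gamma^-$ is short and lies in $G$ off $P_i$, then $\gamma^{P_i}$ is short. Otherwise, adding a constant multiple of $\delta_i$ would make $\gamma$ positive on $P_i$.
\end{itemize}

The next lemma will be used in Section \ref{sec:bounds} to verify (S1).

\begin{lemma}\label{lem:strip}
Suppose that $\delta_1$ and $\delta_2$ are minimal, that $\cl{\delta_1}$ misses $P_2$, and that $\cl{\delta_2}$ misses $P_1$. Then there is no slide $\gamma$ supported on $P_1\cup P_2$, and small on both pairs, such that $\cl{\delta_1,\gamma}$ misses $P_3$.
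\end{lemma}

\begin{proof}
Suppose that $\gamma$ exists, and let $k$ be its time. Write $\alpha(v)=v_{1^+}$ and $\beta(v)=v_{2^+}$. By (O1) and minimality, $\alpha(\gamma)$ and $\beta(\gamma)$ are non-zero. Put $M=\max(2|\beta(\gamma)|,c)$. Let $T$ be the set of short vectors of time $k$, supported on $P_1\cup P_2$, with $|\alpha|\le|k|p_1$ and $|\beta|\le M$.

By (O1), the elements of $T$ are bounded by a single constant multiple of $|\delta_1|+|\gamma|$. So $T\subseteq\cl{\delta_1,\gamma}$, and extrema over $T$ can be chosen for each $\nu$. Since $\delta_2$ is minimal, $\alpha$ does not vanish on $T$. It takes opposite signs on $\gamma$ and on one of $k\delta_1$ and $2\gamma-k\delta_1$, and these two vectors lie in $T$. Choose $v',v''\in T$ with the least positive and the greatest negative value of $\alpha$, and put $z=v'+v''$.

Lemma \ref{lem:convex} gives $w$ of time $k$ with $w\ge-z^--ce_{2^+}$. Then $w\in\cl{\delta_1,\gamma}$, so $w$ vanishes on $P_3$. It is short by (O2). By (O1), $\alpha(w)$ lies between $0$ and $\alpha(z)$, and
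\[
\min(0,\beta(z))-c\le\beta(w)\le\max(0,\beta(z)).
\]
Since $|\beta(z)|\le2M$ and $c\le M$, one of $w$ and $z-w$ belongs to $T$. Its value of $\alpha$ lies strictly between $\alpha(v'')$ and $\alpha(v')$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:time}
Assume {\rm(S1)}. Every $\gamma\in\Gamma$ with $|\gamma|\le2\Delta$ has time less than $4c+14$.
\end{lemma}

\begin{proof}
Put $\alpha_i(v)=v_{i^+}/p_i$ and $x_i(v)=v_{i^+}/p_i+v_{i^-}/q_i$. If $x(v)=0$, then $v=\sum\alpha_i(v)\delta_i$, which has time $\sum\alpha_i(v)$. Put $M=2c+4$, and suppose that $\gamma$ has time $k\ge2M+6$. Then $x(\gamma)\ne0$, say $x_1(\gamma)\neq0$.

We claim that every short $\gamma'\in\Gamma$ with $\alpha_1(\gamma')=0$ has $x(\gamma')=0$. By (O1), $x_1(\gamma')=0$. If $x(\gamma')\ne0$ and $\gamma'$ has time $k'$, then
\[
\gamma-k\delta_1,\quad\gamma'-k'\delta_1,\quad\delta_1-\delta_2,\quad\delta_1-\delta_3
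\]
are linearly independent short vectors of degree zero. Some non-zero real combination of them vanishes at $1^+,2^+,3^+$. Scale it so that $\max_l|x_l|=x_i$ is a large constant, and round the four coefficients to integers. We get a short vector of degree zero with $x_i>2$. Adding a constant multiple of $\delta_i$ makes it positive on $P_i$. This contradicts (S1) and proves the claim.

Let $H$ be the group of values of $\alpha_1$ on the short elements of $\Gamma$. By the claim, $\kappa=\text{time}-\alpha_2-\alpha_3$ is a well-defined additive function on $H$, and $\kappa(1)=1$. Each $h\in H\cap[0,4]$ is represented by a vector $v$ with $|\alpha_2(v)|,|\alpha_3(v)|\le1$. Then $|v|\le4\Delta$ by (O1). Define
\[
E^\pm=\{h\in H\cap[0,4]:\ M\le\pm\kappa(h)\le2M\}.
\]

Suppose that $h\in H\cap[0,4]$ and $\pm\kappa(h)\ge2M$. Apply Lemma \ref{lem:convex} to its representative, with $j=2^+$ and $l=\pm3M/2$. By (O1) and (O2), the resulting vector is short and satisfies $0\le\alpha_1\le h$ and $|\alpha_2|+|\alpha_3|\le c+2=M/2$. Hence
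\begin{equation}\label{eq:between}
\pm\kappa(h)\ge2M\quad\Longrightarrow\quad E^\pm\cap[0,h]\ne\emptyset.
\end{equation}
Taking $h=2\pm\alpha_1(\gamma)$ shows that both sets $E^\pm$ are non-empty. Their representatives have uniformly bounded size and time, so they have least elements $h^\pm>0$. If $h^+>h^-$, then $\kappa(h^+-h^-)\ge2M$, and \eqref{eq:between} contradicts the minimality of $h^+$. The case $h^->h^+$ is symmetric.
\end{proof}

\subsection{An Euler characteristic}
Let $B=\{\deg v: v\in\ZZ^6,\ |v|\le\Delta\}$. We call a set \emph{negligible} if its cardinality is $\lesssim|B|$. For every constant $C$, the set $\{\deg v:|v|\le C\Delta\}$ is negligible, because it is covered by a constant number of translates of $B$.

\begin{lemma}\label{lem:gaps}
Let $M\ge1$ be a constant. Let $E$ be the set of gaps $g$ such that $g+kd\in S$ for some $k$ with $|k|\le M$, and $g+MX_i,\ g+M(X_i+d)\in S$ for all $i$. Then $E$ is negligible.
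\end{lemma}

\begin{proof}
Interchanging the roles of the signs $+$ and $-$, we may restrict to $k>0$. Choose factorizations $u$ of $g+kd$, $v_i$ of $g+MX_i$, and $w_j$ of $F_j+cn_j-g$. Call a vector \emph{heavy} at $j$ if its $j$-th entry is at least $(M+c)\Delta_j$.

If one of these factorizations is heavy at no more than one variable, then $g$ lies in one of $\lesssim|B|$ arithmetic progressions of difference $X_i$ or $X_i+d$. Each such progression contains at most $M$ elements of $E$. It therefore suffices to show that the factorizations cannot all be heavy at two or more variables.

Suppose that they are. Since $g\notin S$, the vector $u$ is heavy at no variable $l^+$. So we may assume that it is heavy at $1^-$ and $2^-$. Let $i\in\{1,2\}$ and $j=i^-$. Since $u+w_j-ce_j$ is a factorization of $F_j+kd$, the vector $w_j$ is heavy at no variable $l^+$. Since $v_i+w_j$ has degree $F_j+cn_j+MX_i$, the vector $w_j$ is not heavy at $j$ either. Hence it is heavy at $3^-$.

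Now $v_3+w_j-M\delta_3^-$ is a factorization of $F_j+cn_j$. So $v_3$ is not heavy at $i^-$. It is not heavy at $i^+$, since otherwise we could add $c(\delta_3-\delta_i)-ce_j$ and factorize $F_j$. This holds for $i=1,2$. Finally, $v_3$ is not heavy at $3^-$, because $g\notin S$. Only $3^+$ is left, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:saddle}]
Suppose that the frame is a saddle. Enlarge $c$ so that all entries of the vectors in (S2) are at least $1-c$. Put $\rho=4c$, $Y_i=\rho X_i$, $D=\rho d$, and $Y_T=\sum_{i\in T}Y_i$. For $y\in\ZZ$, define
\[
K(y)=\{T\subseteq\{1,2,3\}: y-Y_T\in S\},\qquad\chi(y)=\sum_{T\in K(y)}(-1)^{|T|}.
\]
The simplicial complex $K(y)$ has $\chi(y)<0$ if it is disconnected. It has $\chi(y)>0$ only if it is $\{\emptyset\}$ or the boundary of the triangle, and then $\chi(y)=1$.

\smallskip
\emph{Step 1: a function with sum zero.}
Let $A^\pm=\{s\in S: s\pm D\notin S\}$, let $\Pi=\prod(1-t^{Y_i})$, and let $\Pi'=\prod(1-t^{Y_i+D})$. Define a finitely supported function $m$ by
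\begin{equation}\label{eq:m}
\sum_ym(y)t^y=\sum_y\chi(y)t^y+t^DA^+(t)\,\frac{\Pi-\Pi'}{1-t^D}.
\end{equation}
Its values are bounded by an absolute constant. We have $\sum\chi(y)t^y=\Pi\sum_{s\in S}t^s$ and $(1-t^D)\sum_{s\in S}t^s=A^-(t)-t^DA^+(t)$. Therefore
\begin{equation}\label{eq:diff}
(1-t^D)\sum_ym(y)t^y=\Pi A^-(t)-t^D\Pi'A^+(t).
\end{equation}
The right side vanishes to order at least three at $t=1$. Hence $\sum_ym(y)=0$.

The set $A^-$ is order-convex with respect to $Y_1,Y_2,Y_3$. The factorizations of its minimal elements are at most $\rho\Delta$. If $a$ is a maximal element, then $a-D$ is a gap as in Lemma \ref{lem:gaps}, with $M=\rho$. The same holds for $A^+$ with respect to $Y_1+D,Y_2+D,Y_3+D$, using $a+D$. By Lemma \ref{lem:planar} and \eqref{eq:diff}, the set
\[
E_1=\{y: m(y)\ne m(y-D)\}
\]
is negligible.

\smallskip
\emph{Step 2: regular points.}
Put $\Omega_r=\{\sum v_iX_i+kd: |v_i|,|k|\le r\}$, and fix $r=20c$. Let $E_2$ be the negligible set of $z$ such that $z$ or some $F_j+cn_j-z$ has a factorization at most $\rho\Delta$. Call $y$ \emph{regular} if every $z\in y+\Omega_r$ satisfies
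\[
z\notin E_2\qquad\text{and}\qquad z\in S\iff z+d\in S.
\]
For regular $y$, \eqref{eq:m} shows that $m=\chi$ on $y+\Omega_\rho$.

Let $M$ be a constant that is large in terms of $c$. Let $E_3$ be the set of $z$ such that, for some $0<k,k'\le M$, both $z+kd$ and $z-k'd$ differ from $z$ with regard to membership in $S$. An element of $E_3\cap S$ has a factorization at most $M\Delta$, and a gap in $E_3$ satisfies the conditions of Lemma \ref{lem:gaps}. Hence $E=(E_1\cup E_2\cup E_3)+\Omega_M$ is negligible.

Let $y\notin E$. Along each of the $(2r+1)^3$ progressions $y+\sum v_iX_i+kd$, where $|v_i|\le r$ and $|k|\le M/2$, membership in $S$ changes at most once. So $y+kD$ is regular for some $0\le k\le(2r+1)^4$. Moreover, $m(z+kD)=m(z)$ for all $z\in y+\Omega_r$.

\smallskip
\emph{Step 3: each positive value is paired with a larger negative value.}
Let $y$ be regular with $\chi(y)>0$. We show that $y^*=y-2c(X_1+X_2+X_3)$ has $\chi(y^*)=-2$.

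Every factorization used in this step is at least $\rho\delta_l^+$ or $\rho\delta_l^-$ for some $l$. By regularity, we need not distinguish $X_l+d$ from $X_l$. In particular $y-Y_l\in S$ for some $l$, so $K(y)$ is the boundary of the triangle. Thus $g=y-Y_1-Y_2-Y_3$ is a gap with $g+Y_i\in S$ for all $i$. Choose a gap $g'=g+\sum v_iX_i$, with $0\le v_i<\rho$, such that $g'+X_i\in S$ for all $i$.

Factorizing $g'+X_i$, we find for each $i$ an index $l\neq i$ with
\begin{equation}\label{eq:in}
g'+X_i-\rho X_l\in S.
\end{equation}
Factorizing $F_j+cn_j-g'$ for $j=l^-$, we find for each $l$ an index $i\ne l$ with
\begin{equation}\label{eq:out}
g'+\rho X_i-cX_l\notin S.
\end{equation}
No ordered pair $(i,l)$ satisfies both conditions, and there are only six ordered pairs. So, for one of the two cyclic orders, \eqref{eq:in} holds for $l=i+1$ and \eqref{eq:out} holds for $l=i-1$. Since $g+Y_i\in S$, \eqref{eq:out} gives $v_{i-1}<c$.

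The coefficient of $X_i$ in $y^*-Y_T-g'$ therefore lies in $(c,2c]$ for $i\notin T$, and in $(-3c,-2c]$ for $i\in T$. By \eqref{eq:in} and \eqref{eq:out}, $y^*-Y_T\in S$ exactly when $|T|\le1$. Hence $\chi(y^*)=-2$.

By Step 2, every $y\notin E$ with $m(y)>0$ has $m(y)=1$ and $m(y^*)=-2$. Since $\sum m(y)=0$, it follows that the support of $m$ is negligible.

\smallskip
\emph{Step 4: the contribution of the saddle.}
Let $k$ be any constant, let $|v|\le\Delta$, and put
\[
y=b+2c(X_1+X_2+X_3)+\deg v+kd.
\]
The vector
\[
u_1+v+k\delta_1+2c(\delta_2^-+\delta_3^--\delta_1^-)+c(\delta_2+\delta_3-2\delta_1)
\]
is a factorization of $y-Y_1$. In the same way, $u_2$ gives $y-Y_2\in S$. The vector
\[
w_3-v-k\delta_3+2c(\delta_1^-+\delta_2^--\delta_3^-)+c(\delta_1+\delta_2-2\delta_3)
\]
is a factorization of $(b+\deg w_3)-(y-Y_1-Y_2)$, so $y-Y_1-Y_2$ is a gap. In the same way, $w_2$ shows that $y-Y_1-Y_3$ is a gap. Hence $K(y)$ is disconnected and $\chi(y)<0$. This holds for every constant $k$, so Step 2 gives $y\in E$ or $m(y)<0$.

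Consequently there is a constant $C$ such that $|B+\{0,d,\dots,Ld\}|\le C|B|$ for \emph{every} constant $L$. Two of the sets $B+l(4c+14)d$ with $0\le l\le C$ must then meet. This yields $\gamma\in\Gamma$ with $|\gamma|\le2\Delta$ and time at least $4c+14$, contradicting Lemma \ref{lem:time}.
\end{proof}

\section{The type and the number of equations}\label{sec:bounds}

In this section we produce three slides supported on disjoint pairs. Each is dominated by a factorization of an integer at most $F(S)+C\sum n_j$, with $C$ constant. After multiplying them and $d$ by constants, they have a common positive degree. They then form a frame, because every $n_j$ is at most $\max_i\deg\delta_i^+$. So only (S1) and (S2) need to be checked.

Call a slide $\delta$ \emph{reduced} if the closures of all slides in $\cl\delta$ reach the same variables as $\cl\delta$. Every closure contains a reduced slide. By Lemma \ref{lem:cl}(2), a factorization dominating $\delta$ can be modified to dominate any given slide in $\cl\delta$.

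\subsection{The type}

\begin{theorem}\label{thm:type}
The type of $\kk[S]$ is bounded in terms of $c$.
\end{theorem}

\begin{proof}
The type is the number of gaps $f$ with $f+n_i\in S$ for all $i$. Suppose that it tends to infinity. Lemma \ref{lem:avg} gives an integer $f$ and factorizations $u_i$ of $f+n_i$ and $w_j$ of $F_j+cn_j-f$. These dominate slides $\alpha_i$ and $\beta_j$, which we may take to be reduced. Since $u_i+w_j$ has degree $F_j+cn_j+n_i$, Lemma \ref{lem:cl}(2) shows that
\begin{equation}\label{eq:RF}
\cl{\alpha_i,\beta_j}\text{ does not reach both $i$ and $j$.}
\end{equation}
This is a form of the zero pattern of row factorization matrices in \cite{Mo16,MSt21}.

Let $A_i$ and $B_j$ be the sets of variables reached by $\cl{\alpha_i}$ and $\cl{\beta_j}$. By \eqref{eq:RF}, we have $i\notin A_i\cup B_i$, and we never have both $j\in A_i$ and $i\in B_j$. So the twelve sets have size at least two and total size at most $30$. At least six of them are therefore pairs. Two such pairs are equal or disjoint: if they shared exactly one variable, the slide that is larger there would have the other in its closure.

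Suppose that no pair occurs twice among the $A_i$ or twice among the $B_j$. Then three disjoint pairs occur, and the other six sets have size three. Let $\gamma$ be the slide of one of these six sets. One of $\gamma^\pm$ is supported on a single variable. That variable lies in one of the three pairs, whose slide we call $\delta$. Then $\gamma\in\cl\delta$ or $\delta\in\cl\gamma$. Both are impossible, since the slides are reduced.

By symmetry, we may thus assume that the variables are partitioned into pairs $P,Q,Z$ with $A_i=P$ for both $i\in Z$. Write $P=\{j,j'\}$. Then $B_j\subseteq Q\cup\{j'\}$ and $B_{j'}\subseteq Q\cup\{j\}$. So $\beta_j$ and $\beta_{j'}$ are small on $P$, and they lie in $\cl{\alpha_i}$ off $Q$. Their $Q$-parts are therefore comparable, say $|\beta_{j'}^Q|\lesssim|\beta_j^Q|$. Then $\beta_{j'}\in\cl{\beta_j}$, which forces $B_j=B_{j'}=Q$.

Repeat this argument, exchanging the roles of the $A_i$ and the $B_j$ each time. We find that $A_i=B_i$ equals $Q$, $Z$ or $P$ according as $i$ lies in $P$, $Q$ or $Z$. On each pair choose the smallest of its four slides, which are comparable. Then \eqref{eq:RF} gives (S1). Suitable vectors among the $u_i-e_i$ and $w_j-ce_j$ give (S2), with $b=f$. This contradicts Theorem \ref{thm:saddle}.
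\end{proof}

\subsection{The number of equations}
Put $n_T=\sum_{j\in T}n_j$. The number of minimal equations of degree $b$ is the dimension of the reduced homology $\widetilde H_0$ of the complex $\{T: b-n_T\in S\}$ (see \cite[Proposition 1.1]{BH97}).

In this subsection we suppose that the number of equations tends to infinity. Then one disconnected complex $\Sigma$ on at most six vertices occurs for an unbounded number of degrees $b$. Lemma \ref{lem:avg} gives an integer $b$ and the following factorizations, each of which dominates a slide:
\begin{itemize}
\item for each vertex $i$ of $\Sigma$, a factorization of $b$ that is positive at $i$;
\item for each $T\notin\Sigma$ and each variable $l$, a factorization $w_{T,l}$ of $F_l+cn_l+n_T-b$, whose slide we call $\theta_{T,l}$.
\end{itemize}
Let $u$ be any factorization of $b$. Since $F_l$ is a gap, no factorization of $\deg(u+w_{T,l})$ is at least $ce_l+\sum_{j\in T}e_j$. All statements below that a closure misses a variable ultimately come from this fact and Lemma \ref{lem:cl}(2).

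Choose vertices in two components of $\Sigma$, with vertex sets $V$ and $V'$. Let $u,u'$ be the corresponding factorizations, and let $\delta,\delta'$ be their slides. We take $\delta$ to be reduced. If $\cl\delta$ contains a slide supported on a pair, we take $\delta$ to be a minimal slide on that pair. We do the same for $\delta'$.

Put $G=\cl\delta$ and $G'=\cl{\delta'}$, and let $A$ and $A'$ be the sets of variables they reach. Using $w_{\{i,j\},j}$, where $i$ is the chosen vertex and $j\notin V$, we see that $A\subseteq V$. Likewise $A'\subseteq V'$, so $A\cap A'=\emptyset$. We may assume that $u$ is unbounded at each variable of $A$, and $u'$ at each variable of $A'$. For $i\in A$ and $j\in A'$, the slide $\theta_{ij}=\theta_{\{i,j\},i}$ then satisfies
\begin{equation}\label{eq:face}
\cl{\delta,\theta_{ij}}\text{ misses }j,\qquad\cl{\delta',\theta_{ij}}\text{ misses }i.
\end{equation}
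Since $\delta$ and $\delta'$ are reduced, $\theta_{ij}$ belongs to neither $G$ nor $G'$.

\begin{lemma}\label{lem:pure}
Suppose that $\delta$ is supported on a pair $P$. Let $z\notin P$, and suppose that the set $W$ of the remaining three variables is contained in $A'$. Then there are $m\in W$ and a slide $\kappa$ on $\{m,z\}$, equal to some $\theta_{ij}$, such that $\cl{\delta,\kappa}$ misses $W\setminus\{m\}$ and $\cl{\delta',\kappa}$ misses $P$.
\end{lemma}

\begin{proof}
Write $P=\{1,2\}$. For $i\in P$, the slides $\theta_{ij}$ are small on $P$. By Lemma \ref{lem:three}, one of those with $j\in W$, say $\eta_i$, has $G$-support $\{m_i,z\}$, and $\cl{\delta,\eta_i}$ misses $W\setminus\{m_i\}$. Comparing $\eta_1$ and $\eta_2$ at $z$ shows that $m_1=m_2$; call it $m$.

By Lemma \ref{lem:cl}(3), the $\{m,z\}$-parts of $\eta_1$ and $\eta_2$ are comparable, say that of $\eta_2$ is the smaller. Then $\eta_2$ lies in $\cl{\eta_1}$ off the variable $1$, which this closure misses. So $\eta_2$ vanishes on $P$ and belongs to $\cl{\eta_1}$. Take $\kappa=\eta_2$ and apply \eqref{eq:face}.
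\end{proof}

\begin{lemma}\label{lem:four}
We have $|A|\le3$ and $|A'|\le3$.
\end{lemma}

\begin{proof}
Suppose that $|A'|=4$, so that $A=P$ is a pair. Lemma \ref{lem:pure} applies to every $z\in A'$. Two of the resulting pairs cannot share exactly one variable, so they partition $A'$ into pairs $Q$ and $Z$. Let $\delta_Q$ and $\delta_Z$ be minimal slides on them. Then $\cl{\delta,\delta_Q}$ misses $Z$, and $\cl{\delta,\delta_Z}$ misses $Q$. Both $\cl{\delta',\delta_Q}$ and $\cl{\delta',\delta_Z}$ miss $P$.

By Lemma \ref{lem:strip}, $\delta'$ is not small on both $Q$ and $Z$. So we may assume that $\delta_Q\in G'$, and then $(\delta,\delta_Q,\delta_Z)$ satisfies (S1). Condition (S2) is provided by $u$, by $u'$, and by the factorizations $w_{T,l}$ whose slides produced $\delta_Q$ and $\delta_Z$, after modification by Lemma \ref{lem:cl}(2) and subtraction of $ce_l+\sum_{j\in T}e_j$ from $w_{T,l}$. This contradicts Theorem \ref{thm:saddle}.
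\end{proof}

\begin{lemma}\label{lem:pairs}
Both $\delta$ and $\delta'$ are supported on pairs.
\end{lemma}

\begin{proof}
Suppose that $\delta'$ has support $A'$ of size three.

\smallskip
\emph{Case 1: $\delta$ is supported on a pair $P$.}
Apply Lemma \ref{lem:pure} with $W=A'$. Put $Q=A'\setminus\{m\}$, and let $\theta=\theta_{im}$ for some $i\in P$. Both $\theta$ and $\delta'$ are small on $\{m,z\}$, so they lie in $\cl{\delta,\kappa}$ off $Q$. Their $Q$-parts are therefore comparable. Since $\cl\theta$ misses $m$, we have $\delta'\notin\cl\theta$, and hence $|\theta^Q|\lesssim|\delta'^Q|$.

Thus $\theta$ lies in $\cl{\delta',\kappa}$ off one variable of $P$, so it vanishes on $P$. It then lies in $G'$ off $z$, so $\theta\in G'$. This is a contradiction.

\smallskip
\emph{Case 2: $\delta$ has support $A$ of size three.}
We may assume that $A=\{1,2,3\}$ and $A'=\{4,5,6\}$, and that $\sigma=\delta+\delta'$ is positive at $1,4$ and negative at $2,3,5,6$. By \eqref{eq:face}, every $\theta_{ij}$ satisfies $|\theta_{ij}|\ll\sigma$ at $1$ and $4$. Call an entry at $2,3,5$ or $6$ \emph{big} if its absolute value is $\gg|\sigma|$ there.

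Apply Lemma \ref{lem:three} to $G'$, first with the slides $\theta_{i5}$ and then with the slides $\theta_{i6}$. Up to sign, we obtain slides $\eta$ and $\eta'$ with $G'$-supports $\{m,6\}$ and $\{m',5\}$, which are positive and big at $6$ and at $5$ respectively. The vector $\eta+\eta'+\delta'$ is positive on $A'$. Its negative part $|\eta_m|e_m+|\eta'_{m'}|e_{m'}$ therefore belongs to neither $\cl{\delta,\eta}$ nor $\cl{\delta,\eta'}$. So $m\neq m'$, and neither summand is in $G$. We may thus assume that $m=3$ and $m'=2$, with both entries big.

Symmetrically, there are $\zeta=\pm\theta_{2j}$ and $\zeta'=\pm\theta_{3j'}$ with $G$-supports $\{3,l\}$ and $\{2,l'\}$, where $\{l,l'\}=\{5,6\}$. These four entries are big, and we take $\zeta_3,\zeta'_2>0$.

Suppose that $l=5$. Then \eqref{eq:face} gives
\[
|\eta_3|\ll\zeta_3,\qquad|\eta'_2|\ll\zeta'_2,\qquad|\zeta_5|\ll\eta'_5,\qquad|\zeta'_6|\ll\eta_6.
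\]
For instance, if the first relation failed, then $\cl{\delta,\eta}$ would contain $\zeta$ and reach $5$. It follows that $\eta+\eta'+\zeta+\zeta'+\sigma$ is a positive element of $\Gamma$, which is impossible.

Hence $l=6$. The $\{3,6\}$-parts of $\eta$ and $\zeta$ are comparable. Otherwise some $\pm\eta\pm\zeta+\sigma$ would be positive at $1,3,4,6$, with negative part in $\cl{\eta'}$, although $\cl{\eta'}$ misses $6$. Now $\cl{\delta',\eta}$ misses $\{1,2\}$ and $\cl{\delta,\zeta}$ misses $\{4,5\}$. So the slide with the smaller $\{3,6\}$-part is supported on $\{3,6\}$; call it $\kappa$. The same argument gives a slide $\kappa'$ on $\{2,5\}$, and
\begin{align*}
\cl{\delta',\kappa}&\text{ misses }\{1,2\},&\cl{\delta,\kappa}&\text{ misses }\{4,5\},\\
\cl{\delta',\kappa'}&\text{ misses }\{1,3\},&\cl{\delta,\kappa'}&\text{ misses }\{4,6\}.
\end{align*}

Consider $\theta=\theta_{35}$. It vanishes at $3$ and $5$, and it is small on $\{3,6\}$ and on $\{2,5\}$. By Lemma \ref{lem:cl}(4), each of its parts on $\{1,2\}$ and on $\{4,6\}$ is zero or takes both signs. If $\theta_1<0$, the closure $\cl{\delta',\kappa'}$ forces $\theta_6$ to be positive and big, and so $\theta_4<0$. If $\theta_4<0$, the closure $\cl{\delta,\kappa}$ forces $\theta_2$ to be positive and big, and so $\theta_1<0$.

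Thus, up to sign, $\theta_{35}$ is positive and big at $2$ and $6$. Likewise, up to sign, $\theta_{26}$ is positive and big at $3$ and $5$. Adding these two vectors to $\sigma$ again gives a positive element of $\Gamma$, a contradiction.
\end{proof}

Let $P=\{1,2\}$ and $Q=\{3,4\}$ be the supports of $\delta$ and $\delta'$, and let $Z=\{5,6\}$. By Lemma \ref{lem:four}, each of $G$ and $G'$ misses a variable of $Z$.

\begin{lemma}\label{lem:third}
There is a minimal slide $\delta_Z$ on $Z$, lying in some $\cl{\theta_{ij}}$, such that $\cl{\delta,\delta_Z}$ misses $Q$ and $\cl{\delta',\delta_Z}$ misses $P$.
\end{lemma}

\begin{proof}
For $i\in P$ and $j\in Q$, the slide $\theta_{ij}$ vanishes at $i$ and $j$, and it is small on $P$ and $Q$. Put $g_{ij}=|\theta_{ij}^Z|$. For $\{j,l\}=Q$, we claim that
\begin{equation}\label{eq:stair}
g_{ij}\lesssim g_{1l}+g_{2l}\quad\Longrightarrow\quad\theta_{ij}^Q=0.
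\end{equation}
By \eqref{eq:face}, it suffices to show that $\cl{\delta,\theta_{1l}}$ or $\cl{\delta,\theta_{2l}}$ contains $g_{1l}+g_{2l}$. This is clear if $g_{1l}$ and $g_{2l}$ are comparable. Otherwise some $\pm\theta_{1l}\pm\theta_{2l}$ is at least $(g_{1l}+g_{2l})/2$ on $Z$. Its negative part lies in the closure belonging to the slide that is larger at $j$. This proves \eqref{eq:stair}. The statement with $P$ and $Q$ exchanged holds as well.

Suppose that none of the four slides is supported on $Z$. Then $g_{13},g_{24}$ are incomparable, and so are $g_{14},g_{23}$. After relabeling, we may assume that at the variable $5$ we have $g_{24}\ll g_{13}$, $g_{23}\ll g_{14}$ and $g_{14}\le g_{13}$. Then $g_{14}\lesssim g_{13}+g_{23}$. Moreover, either $g_{24}\lesssim g_{13}+g_{23}$ or $g_{23}\lesssim g_{14}+g_{24}$.

By \eqref{eq:stair}, $\theta_{14}$ and some $\theta_{2j}$ vanish on $Q$. They lie in $G$ off $Z$, so their $Z$-parts are comparable. The one with the smaller $Z$-part then vanishes on $P$ too, a contradiction.

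After relabeling, $\theta_{13}$ is supported on $Z$. Let $\delta_Z$ be a minimal slide on $Z$. If $\theta_{24}$ were small on $Z$, it would vanish on $P$ and on $Q$, contradicting minimality. So $\delta_Z$ lies in both $\cl{\theta_{13}}$ and $\cl{\theta_{24}}$, and \eqref{eq:face} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:rel}
The number of equations of $\kk[S]$ is bounded in terms of $c$.
\end{theorem}

\begin{proof}
We continue with the situation above. For each $k\in Z$, choose a slide $\theta_k$ as follows.
\begin{itemize}
\item If $k$ is not a vertex of $\Sigma$, take $\theta_{\{k\},k}$. Both $\cl{\delta,\theta_k}$ and $\cl{\delta',\theta_k}$ miss $k$.
\item If $k$ is a vertex outside $V$, take $\theta_{\{1,k\},1}$. Then $\cl{\delta,\theta_k}$ misses $k$. Also $\cl{\theta_k}$ misses $1$, because $b$ has a factorization that is positive at $k$.
\item If $k\in V$, take $\theta_{\{3,k\},3}$. Then $\cl{\delta',\theta_k}$ misses $k$, and $\cl{\theta_k}$ misses $3$.
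\end{itemize}
In each case $\theta_k$ is small on $Z$. Call $k$ \emph{good} if $\cl{\theta_k}$ contains $\delta$ or $\delta'$. In that case $\cl{\delta,\delta'}$ misses $k$.

If both variables of $Z$ are good, then (S1) holds by Lemma \ref{lem:third}. Condition (S2) also holds, for one of the two orders of $P$ and $Q$. It is provided by $u$, $u'$, and the factorizations $w_{T,l}$ belonging to $\theta_k$ and to $\delta_Z$. This contradicts Theorem \ref{thm:saddle}. So we may write $Z=\{k,k'\}$ with $k$ not good, and then $\theta_k$ is small on all three pairs.

Suppose that $k$ is a vertex, say outside $V$; the case $k\in V$ is symmetric. Since $\theta_k$ vanishes at $1$, it vanishes on $P$ by Lemmas \ref{lem:third} and \ref{lem:cl}(4). So it lies in $G'$ off $k'$. It does not vanish at $k'$, because $\delta'$ is minimal. Hence $k'\in A'$. Thus $k'$ is also a vertex outside $V$ that is not good, and the same argument gives $k\in A'$. This contradicts Lemma \ref{lem:four}. So a variable that is not good is not a vertex.

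If $k'$ is good, then $\theta_k$ lies in $\cl{\delta,\delta'}$, and this closure misses $k'$. If $k'$ is not good, then the $Q$-parts of $\theta_k$ and $\theta_{k'}$ are comparable, and we may assume that the first is the smaller. Then $\theta_k$ lies in $\cl{\delta,\theta_{k'}}$, which misses $k'$. In both cases $\cl{\delta,\theta_k}$ misses $Z$, so $\theta_k$ is supported on $P\cup Q$. This contradicts Lemma \ref{lem:strip}.
\end{proof}

\section{Some applications}\label{sec:app}

One-dimensional almost Gorenstein rings are nearly Gorenstein \cite[Proposition 6.1]{HHS}. The case $c=1$ of Theorem \ref{main} therefore gives the following.

\begin{corollary}\label{cor:classical}
There is an absolute constant that bounds the type and the number of minimal relations of every symmetric, almost symmetric or nearly Gorenstein numerical semigroup with at most six generators.
\end{corollary}

We now turn to projective curves. Let $0=a_0<a_1<\dots<a_n$ be integers with greatest common divisor $1$, and let $R=\kk[st^{a_0},\dots,st^{a_n}]$.

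\begin{theorem}\label{thm:proj}
Suppose that $n\le5$, and that $R$ is Cohen--Macaulay and Gorenstein on the punctured spectrum. Then $r(R)$ and $\beta_1(R)$ are bounded by an absolute constant. In particular, this holds for all nearly Gorenstein projective monomial curves of codimension at most four.
\end{theorem}

\begin{proof}
Put $x=s$ and $y=st^{a_n}$, and regard $\omega_R$ as a monomial fractional ideal. After inverting $x$ or $y$, it is generated by one monomial. So there are Laurent monomials $f$ and $g$ such that $f\omega_R$ and $g\omega_R$ are ideals of $R$ containing a power of $x$ and a power of $y$, respectively. Multiplying $f$ and $g$ by suitable high powers of $x$ and $y$, we may assume that
\[
f/g=st^{-M},\qquad f\omega_R\subseteq(x^l),\qquad g\omega_R\subseteq(y^l),
\]
with $M$ and $l$ as large as we wish.

The ideal $J=(f-g)\omega_R$ is isomorphic to $\omega_R$, and it is homogeneous for $\deg s=M$ and $\deg t=1$. Hence $R/J$ is Gorenstein of dimension one \cite[Proposition 3.3.18]{BH}. The zero set of $J$ meets the two boundary curves of $\operatorname{Spec}R$ only at the vertex. So $xy$ is a non-zero divisor on $R/J$, and $R/J$ embeds in $\kk[s^{\pm1},t^{\pm1}]/(s-t^M)$. Thus $R/J$ is the ring of the numerical semigroup generated by $M+a_0,\dots,M+a_n$, and this semigroup is symmetric.

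Let $I\subseteq I'$ be the defining ideals of $R$ and $R/J$ in the polynomial ring, and let $\nn$ be the ideal generated by the variables. Then $\mu(I')\ge\mu(J)=r(R)$. Since $I'\subseteq I+\nn^l$, the map $I/\nn I\to I'/\nn I'$ is injective for large $l$, so $\mu(I')\ge\beta_1(R)$. Now apply Corollary \ref{cor:classical}.
\end{proof}

\end{document}
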